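\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\Area}{area}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\allowdisplaybreaks

\title{On the magnitude of closed manifolds without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what becomes of Willerton's asymptotic formula for the magnitude
of a homogeneous Riemannian manifold when homogeneity is dropped. On every
closed manifold the formula holds, to all orders, for the maximum diversity and
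for the magnitudes of suitably separated nets. For magnitude itself the
unrestricted statement is false under both of the usual definitions. The
magnitudes of finite approximations converge only if the manifold is a round
sphere, and there are flat Klein bottles whose magnitude, defined by weight
measures, has poles at arbitrarily large scales. It also follows that round
spheres are the only closed Riemannian manifolds of negative type, which answers
a question of Kokkendorff.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Leinster's magnitude~\cite{Leinster} is an invariant of finite metric spaces
which counts how many points can be told apart at a given scale. It can be
extended to a compact space either by approximating with finite subsets or by
using a weight measure. Willerton~\cite{Willerton} took the second route for a
closed \emph{homogeneous} Riemannian $n$-manifold $X$ with its intrinsic
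distance. Writing $tX$ for $X$ with distances multiplied by $t$, $\omega_n$ for
the volume of the unit $n$-ball and $\tau$ for the scalar curvature, he proved
\begin{equation}\label{Eq:Willerton}
 |tX|=\frac1{n!\,\omega_n}\Bigl(\Vol(X)\,t^n
   +\frac{n+1}6\int_X\tau\,\dvol\;t^{n-2}+O(t^{n-4})\Bigr)
 \quad\text{as }t\to\infty.
\end{equation}
The right hand side makes sense for every closed manifold, so one would like to
know whether the formula holds for every closed manifold.

The strongest previous result is that of Gimperlein, Goffeng and
Louca~\cite{GGL1,GGL2}; see also~\cite{GG}. They obtained a complete asymptotic
expansion, with integrals of curvature polynomials as coefficients, under a
hypothesis on the off-diagonal singularities of the distance called
property~(MR). They showed that (MR) holds for round spheres and fails for tori
and real projective spaces. They also gave a conditional version, which assumes
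a family of weights with negligible off-diagonal contribution.

We prove three main results. The first, Theorem~\ref{Thm:Asymptotics}, is that
on \emph{every} closed Riemannian manifold the complete expansion
\begin{equation}\label{Eq:Series}
 \frac1{n!\,\omega_n}\bigl(a_0t^n+a_1t^{n-2}+a_2t^{n-4}+\cdots\bigr)
\end{equation}
is valid for the maximum diversity of $tX$, and for $|tA_t|$ where $A_t$ is any
maximal $e^{-\lambda t}$-separated subset of $X$ and $\lambda>0$ is small. It is
also valid for weight measures whose total variation does not grow too quickly.
This last statement contains~\eqref{Eq:Willerton}, and is a quantitative variant
of the conditional result in~\cite{GGL2}.

The other two results show that neither the restriction on the finite subsets
nor the restriction on the weight measures can be removed.
Theorem~\ref{Thm:Rigidity} says that, at any one scale $t>0$,
\begin{align*}
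 |tA|\text{ converges as }A\to X
 &\iff tX\text{ is positive definite}\\
 &\iff X\text{ is a round sphere}.
\end{align*}
Theorem~\ref{Thm:Klein} gives a closed flat manifold in each dimension $n\ge2$,
a Klein bottle when $n=2$, which has a weight measure at all large scales
outside a discrete set, but whose magnitude takes every real value on every
half-line $[t_0,\infty)$. So without homogeneity even the leading term
of~\eqref{Eq:Willerton} can fail.

Three remarks are in order. First, property (MR) implies positive definiteness
at large scales~\cite[Theorem~2.1]{GGL2}. Hence, among closed connected
manifolds with the intrinsic distance, it holds only for round spheres. (The
papers~\cite{GGL1,GGL2} also cover manifolds with boundary and other distances,
where there are many examples.)

Secondly, Kokkendorff~\cite{Kokkendorff} asked whether negative type
characterizes the round sphere, and proved that it does so among compact
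symmetric spaces. It was known that a closed manifold of negative type and
dimension at least two is simply connected~\cite{HKM}.
Theorem~\ref{Thm:Rigidity} gives a positive answer for all closed manifolds.

Thirdly, Willerton observed that the constant term in~\eqref{Eq:Series} is the
Euler characteristic for spheres and homogeneous surfaces. We calculate $a_2$
and find that this stops in dimension four: for the product of two unit
$2$-spheres the constant term is $92/27$.

We do not classify the manifolds that have weight measures, we treat only
sufficiently long Klein bottles, and we do not claim that our range of $\lambda$
is optimal.

\subsection*{Synopsis}
Section~1 contains the definitions and the analytic result that we take
from~\cite{GGL1}: near the diagonal, $e^{-td}$ is the kernel of an elliptic
operator of order $-n-1$.

In Section~2 we solve the weight equation for this local kernel and compare
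with the true kernel. The comparison uses only the sign and the size of the
difference, so the structure of the cut locus does not enter.

In Section~3 we show that if all the functions $e^{-td(\cdot,y)}$ have
$(n+1)/2$ derivatives in $L^2$ then every cut locus is a point, so that $X$ is
round by the wiedersehen theorem. When this regularity fails, a tiny cluster of
points can change the magnitude by an arbitrary amount.

In Section~4 we reduce the weight equation on a Klein bottle to an equation on
a circle, and locate the poles using Fourier series.

\section{Magnitude and the local kernel}
In this section we fix notation and record the properties of the part of the
kernel near the diagonal.

\subsection{Weightings, weight measures and maximum diversity}
Throughout, $X$ is a smooth, closed, connected Riemannian manifold of dimension
$n\ge2$, with intrinsic distance $d$ and injectivity radius $\iota$. The cut
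locus $\Cut(x)$ is closed and nowhere dense, $d(\cdot,x)^2$ is smooth off it,
and $y\in\Cut(x)$ if and only if $x\in\Cut(y)$. The letters $c,C$ denote
positive constants, and
\[c_n:=n!\,\omega_n,\qquad s:=\tfrac{n+1}2.\]
For $t>0$ and finite signed measures $\mu,\nu$ put
\[K(x,y):=e^{-td(x,y)},\qquad Z(\mu,\nu):=\iint K\,\dd\mu\,\dd\nu.\]

A finite subset $A\subset X$ has a matrix $Z_A=(K(a,a'))_{a,a'\in A}$. We call
$A$ \emph{regular} if $Z_A$ is invertible. Its \emph{weighting} is then
$w=Z_A^{-1}\one$ and its \emph{magnitude} is $|tA|=\one^TZ_A^{-1}\one$. If $Z_A$
is positive definite then, completing the square,
\begin{equation}\label{Eq:Variational}
 |tA|=\max\{2\mu(X)-Z(\mu,\mu):\mu\text{ supported on }A\}.
\end{equation}
The space $tX$ is \emph{positive definite} if every $Z_A$ is.

A \emph{weight measure}~\cite{Willerton} for $tX$ is a finite signed measure
$\nu$ with $\int K(x,y)\,\dd\nu(y)=1$ for all $x$. When one exists we put
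$|tX|:=\nu(X)$, which does not depend on the choice of $\nu$. Finally, the
\emph{maximum diversity}~\cite{Meckes} is always defined:
\[|tX|_+:=\sup_{\mu\ge0,\ \mu\ne0}\frac{\mu(X)^2}{Z(\mu,\mu)}
        =\sup_{\mu\ge0}\bigl(2\mu(X)-Z(\mu,\mu)\bigr).\]

\subsection{Cutting off the kernel}
Fix $0<\rho<\iota$ and a smooth function $\phi\colon[0,\infty)\to[0,1]$ which
equals $1$ on $[0,\rho]$ and has support in $[0,\iota)$. Let $Q_t$ be the
integral operator with kernel $\phi(d)e^{-td}$, let $Q(\mu,\nu)$ be the
corresponding bilinear form, and put $L:=Z-Q$. The kernel of $L$ lies between
$0$ and $e^{-\rho t}$.

\begin{thm}[Gimperlein, Goffeng and Louca {\cite[Theorem~1.1]{GGL1}}]
The family $t^{-1}Q_t$, for $t>0$, is an elliptic pseudodifferential operator
with parameter $t$, of order $-n-1$, with principal symbol
$c_n(t^2+|\xi|^2)^{-s}$.
\end{thm}

This does not require property (MR). Let $\Delta\ge0$ be the Laplacian and give
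the Sobolev space $H^r=H^r(X)$ the norms
$\|f\|_{r,t}:=\|(t^2+\Delta)^{r/2}f\|_{L^2}$ and $\|f\|_r:=\|f\|_{r,1}$. Since
$s>n/2$, finite measures belong to $H^{-s}$. We use three standard consequences
of the theorem (see~\cite{Shubin} for the calculus with parameter).
\begin{description}
\item[(Q1)] Given $r$, for large $t$ the map $Q_t\colon H^r\to H^{r+2s}$ is
 invertible and $\|Q_t^{-1}f\|_{r,t}\le C\|f\|_{r+2s,t}$.
\item[(Q2)] For large $t$ we have G\aa rding's inequality
 $Q(\mu,\mu)\ge c\|\mu\|_{-s,t}^2$.
\item[(Q3)] For each fixed $t>0$, the operator
 $Q_t-c_nt(1+\Delta)^{-s}\colon H^{-s}\to H^s$ is compact.
\end{description}
We also need a lower bound for the norm of a finitely supported measure.

\begin{lemma}\label{Lemma:Separated}
Suppose that $t\ge1$, that $h\le\min(1/t,\iota)$ and that $A$ is $h$-separated.
Then $\mu=\sum_{a\in A}\mu_a\delta_a$ satisfies
$\|\mu\|_{-s,t}^2\ge ch\sum\mu_a^2$.
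\end{lemma}
\begin{proof}
Take a smooth function $\phi_0$ which equals $1$ near $0$ and has support in
$[0,\frac12)$, and put $f=\sum\mu_a\phi_0(d(\cdot,a)/h)$. The summands have
disjoint supports and $2s$ is an integer, so
$\|f\|_{0,t}^2\le Ch^n\sum\mu_a^2$ and
$\|f\|_{2s,t}^2\le Ch^{-n-2}\sum\mu_a^2$. Hence
$\|f\|_{s,t}^2\le\|f\|_{0,t}\|f\|_{2s,t}\le Ch^{-1}\sum\mu_a^2$. Now use
$\sum\mu_a^2=\int f\,\dd\mu\le\|f\|_{s,t}\|\mu\|_{-s,t}$.
\end{proof}

\section{Asymptotics for closed Riemannian manifolds}
In this section we construct the series~\eqref{Eq:Series}, prove the results
which hold on all closed manifolds, and calculate three coefficients.

For large $t$ define the \emph{local weight} and its mass by
\[w_t:=Q_t^{-1}1,\qquad m(t):=\int_Xw_t\,\dvol.\]
We identify $w_t$ with the measure $w_t\,\dvol$. That $m(t)$ has an expansion is
proved in~\cite{GGL1}. We need a pointwise version, which we obtain from
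Watson's Lemma in the manner of~\cite{Willerton}.

Let $\theta_x$ be the volume density in normal coordinates at $x$. For smooth
$f$, the mean of $f(\exp_xrv)\,\theta_x(rv)$ over unit vectors $v$ is smooth in
$(x,r)$ and even in $r$. Write its Taylor series as $\sum_jr^{2j}M_jf(x)$, so
that the $M_j$ are differential operators and $M_0$ is the identity. Define
\begin{gather*}
 P_j:=n(n+1)\cdots(n+2j-1)M_j,\\
 b_0:=1,\qquad b_j:=-\sum_{i=1}^jP_ib_{j-i},\qquad a_j:=\int_Xb_j\,\dvol.
\end{gather*}
These do not depend on the cut-off $\phi$.

\begin{lemma}\label{Lemma:LocalWeight}
As $t\to\infty$ we have $w_t\sim c_n^{-1}\sum_jb_jt^{n-2j}$, uniformly on $X$.
In particular $0<w_t\le Ct^n$ for large $t$, and $m(t)$ has the asymptotic
expansion~\eqref{Eq:Series}.
\end{lemma}
\begin{proof}
Polar coordinates and Watson's Lemma give
$Q_tf\sim c_nt^{-n}\sum_jt^{-2j}P_jf$. This holds in every $C^k$ norm, as the
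Taylor remainders are smooth in $x$. Put
$w^N=c_n^{-1}\sum_{j<N}b_jt^{n-2j}$. By the definition of the $b_j$ we have
$Q_tw^N-1=O(t^{-2N})$ in every $C^k$ norm. By Sobolev embedding and (Q1),
\[\sup|w_t-w^N|\le C\|w_t-w^N\|_{n,t}\le C\|1-Q_tw^N\|_{2n+1,t}
  =O(t^{2n+1-2N}).\]
As $N$ is arbitrary the result follows.
\end{proof}

\begin{thm}\label{Thm:Asymptotics}
For every closed Riemannian manifold $X$ the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] $|tX|_+=m(t)+O(t^{2n}e^{-\rho t})$.
\item[(ii)] Fix $0<\lambda<\rho/(n+1)$. For large $t$, every
$e^{-\lambda t}$-separated subset $A$ has $Z_A$ positive definite. If $A$ is
also $\ep$-dense, with $\ep\le1/t$, then, uniformly in $A$,
\[|tA|=m(t)+O\bigl(t^{n+1}\ep+t^ne^{-(\rho-(n+1)\lambda)t}\bigr).\]
\item[(iii)] If $tX$ has a weight measure $\nu$, of total variation $\|\nu\|$,
then $|tX|=m(t)+O(t^ne^{-\rho t}\|\nu\|)$. If $\nu\ge0$ then $\|\nu\|\le m(t)$.
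\end{enumerate}
Consequently \eqref{Eq:Series} is the asymptotic expansion of $|tX|_+$; of
$|tA_t|$ for maximal $e^{-\lambda t}$-separated sets $A_t$, if
$0<\lambda<\iota/(n+1)$; and of $|tX|$, if there are weight measures which are
positive or have total variation $O(e^{\lambda't})$ with $\lambda'<\iota$.
\end{thm}
\begin{proof}
The idea is to complete the square for $Q$, which is positive even when $Z$ is
not. Since $Q(w_t,\mu)=\mu(X)$, property (Q2) gives, for every signed $\mu$,
\begin{equation}\label{Eq:Square}
 2\mu(X)-Q(\mu,\mu)=m(t)-Q(\mu-w_t,\mu-w_t)\le m(t).
\end{equation}

(i) If $\mu\ge0$ then $Z(\mu,\mu)\ge Q(\mu,\mu)$, so $|tX|_+\le m(t)$. Taking
$\mu=w_t$, which is positive, gives
$|tX|_+\ge m(t)-L(w_t,w_t)\ge m(t)-e^{-\rho t}m(t)^2$.

(ii) Put $h=e^{-\lambda t}$, so that $A$ has at most $Ch^{-n}$ points. For $\mu$
supported on $A$, the Cauchy--Schwarz inequality, Lemma~\ref{Lemma:Separated}
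and (Q2) give
\[|L(\mu,\mu)|\le Ce^{-\rho t}h^{-n}\sum\mu_a^2\le\eta\,Q(\mu,\mu),
 \qquad\eta=O\bigl(e^{-(\rho-(n+1)\lambda)t}\bigr).\]
So $Z_A$ is positive definite for large $t$. Let $m_A$ be the maximum of
$2\mu(X)-Q(\mu,\mu)$ over such $\mu$. By~\eqref{Eq:Variational}, $|tA|$ lies
between $m_A/(1+\eta)$ and $m_A/(1-\eta)$, and $m_A\le m(t)$
by~\eqref{Eq:Square}.

For a lower bound let $\mu$ be the image of $w_t$ under a measurable
nearest-point map $X\to A$, so that $\mu(X)=m(t)$. Moving $x$ and $y$ by at most
$\ep\le1/t$ changes the kernel of $Q$ by at most $Ct\ep K(x,y)$. As
$Z(w_t,w_t)=O(t^n)$, we get $Q(\mu,\mu)=m(t)+O(t^{n+1}\ep)$, and so
$m_A\ge m(t)-O(t^{n+1}\ep)$.

(iii) We have $Q(\nu,w_t)=\nu(X)$ and $Z(\nu,w_t)=m(t)$. Therefore
$m(t)-\nu(X)=L(\nu,w_t)$. This is at most $e^{-\rho t}\|\nu\|m(t)$ in absolute
value, and is non-negative if $\nu\ge0$.

For the last sentence take $\rho$ close to $\iota$, note that a maximal
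$h$-separated set is $h$-dense, and apply Lemma~\ref{Lemma:LocalWeight}.
\end{proof}

A homogeneous manifold has a positive weight measure, namely a multiple of the
volume, so the next theorem recovers~\eqref{Eq:Willerton} and adds a term to it.
The squared norm of a tensor is the sum of the squares of all its components in
an orthonormal frame.

\begin{thm}
We have $a_0=\Vol(X)$, $a_1=\frac{n+1}6\int_X\tau\,\dvol$ and
\[a_2=\frac{n+1}{360}\int_X\Bigl((n+3)\bigl(3|\Riem|^2-8|\Ric|^2\bigr)
      +5(n-1)\tau^2\Bigr)\dvol.\]
\end{thm}
\begin{proof}
The expansion of $\theta_x$ to second order and Gray's formula~\cite{Gray} for
the volume of a small ball give
\[M_1f=-\frac{\Delta f}{2n}-\frac{\tau f}{6n},\qquad
 \int_XM_21=\int_X\frac{5\tau^2+8|\Ric|^2-3|\Riem|^2}{360\,n(n+2)}.\]
Thus $b_1=\frac{n+1}6\tau$, and integrating $b_2=-P_1b_1-P_21$ gives
\[a_2=\frac{(n+1)^2}{36}\int_X\tau^2
 -\frac{(n+1)(n+3)}{360}\int_X\bigl(5\tau^2+8|\Ric|^2-3|\Riem|^2\bigr).\qedhere\]
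\end{proof}

\begin{cor}
For every closed surface, $m(t)=\frac1{2\pi}\Area(X)t^2+\chi(X)+O(t^{-4})$. For
a closed four-manifold with Weyl tensor $W$ and trace-free Ricci tensor
$\Ric_0$, the constant term in the expansion is
\[\chi(X)+\frac1{432\pi^2}\int_X\bigl(20|\Ric_0|^2-3|W|^2\bigr)\dvol.\]
\end{cor}
\begin{proof}
On a surface $|\Riem|^2=2|\Ric|^2=\tau^2$, so $a_2=0$, and $a_1=2\pi\chi(X)$ by
Gauss--Bonnet. In dimension four substitute $c_4=12\pi^2$,
$|\Riem|^2=|W|^2+2|\Ric_0|^2+\tau^2/6$ and $|\Ric|^2=|\Ric_0|^2+\tau^2/4$, and
use $32\pi^2\chi(X)=\int_X(|W|^2-2|\Ric_0|^2+\tau^2/6)$.
\end{proof}

So for an Einstein four-manifold the constant term is the Euler characteristic
only when the curvature is constant. The product of two unit $2$-spheres has
$|W|^2=16/3$ and volume $16\pi^2$, giving $4-\frac{16}{27}=\frac{92}{27}$.

\section{Finite approximations and the round sphere}
In this section the scale $t>0$ is fixed, and we allow arbitrary finite subsets.

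\begin{thm}\label{Thm:Rigidity}
For a closed Riemannian manifold $X$ and any $t>0$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $X$ is a round sphere.
\item[(b)] $tX$ is positive definite.
\item[(c)] The magnitudes $|tA|$ of the regular finite subsets are bounded above.
\item[(d)] $|tA|$ has a finite limit as the regular finite subset $A$ tends to
$X$ in the Hausdorff distance.
\end{enumerate}
In fact, if $X$ is not a round sphere then some $Z_A$ has a negative eigenvalue,
and for each $\ep>0$ the magnitudes of the regular $\ep$-dense subsets form an
unbounded set.
\end{thm}

By Schoenberg's theorem, every $Z_A$ is positive semidefinite when $X$ has
negative type. Round spheres have negative type (see~\cite{Meckes}), so
Kokkendorff's question is answered.

\begin{cor}
A closed Riemannian manifold has negative type if and only if it is a round
sphere.
\end{cor}

\subsection{Regularity of the distance function}
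At $y$ itself the function $K(\cdot,y)$ is locally in $H^s$, because it agrees
there with $Q_t\delta_y$. The issue is its behaviour on the cut locus. We will
use the \emph{wiedersehen theorem} of Green, Berger, Kazdan, Weinstein and Yang
(see~\cite[Appendices~D and~E]{Besse} and~\cite{Yang}): if the cut locus of
every point of $X$ is a single point, always at the same distance, then $X$ is a
round sphere.

\begin{lemma}\label{Lemma:Regularity}
If $K(\cdot,y)\in H^s$ for every $y\in X$ then $X$ is a round sphere.
\end{lemma}
\begin{proof}
Fix $y$ and put $u=d(\cdot,y)$. For $q\ne y$ let $\Gamma_q$ be the compact set
of unit initial vectors of minimal geodesics from $q$ to $y$. The first
variation formula~\cite[Section~4.5]{BBI} says that
\begin{equation}\label{Eq:FirstVariation}
 u(\exp_qz)=u(q)-\max_{v\in\Gamma_q}\langle z,v\rangle+o(|z|).
\end{equation}
Let $\Sigma$ be the set of $q$ for which $\Gamma_q$ has more than one element.

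\emph{Step 1: $\Sigma$ has one-dimensional Hausdorff measure zero.}
The assertion is local, so we work in a chart and multiply $K(\cdot,y)$ by a
cut-off, equal to $1$ near the points considered, to obtain $f\in H^s(\R^n)$.
Let $D_hf(x)=f(x+h)-f(x)$ and $k=n+1$. Since $k>s$, Plancherel's theorem gives
\begin{equation}\label{Eq:Besov}
 \iint\frac{|D_h^kf(x)|^2}{|h|^{n+2s}}\,\dd h\,\dd x
  =C\int|\xi|^{2s}|\hat f(\xi)|^2\,\dd\xi<\infty.
\end{equation}
Write $I(f;q,r)$ for the part of the double integral with $|x-q|<r$ and $|h|<r$.
Put $f_r(z)=(f(q+rz)-f(q))/r$. Because $2s=n+1$, rescaling gives
\[I(f;q,r)=r\,I(f_r;0,1).\]
By~\eqref{Eq:FirstVariation}, as $r\to0$ the functions $f_r$ converge pointwise
to $g(z)=te^{-tu(q)}\max_{v\in\Gamma_q}\langle z,v\rangle$. If $q\in\Sigma$ then
$g(e)+g(-e)>0$ for some $e$ with $|e|<1$, and
$D_e^kg(-e)=(-1)^k(g(e)+g(-e))\ne0$. As $g$ is continuous, Fatou's lemma gives
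\[\liminf_{r\to0}I(f;q,r)/r\ge I(g;0,1)>0.\]

We finish with a standard covering argument. Let $\Sigma_j$ be the set where
this lower limit exceeds $1/j$, and let $\ep>0$. By Vitali's lemma there are
disjoint balls $B(q_i,r_i)$, with $r_i<\ep$ and $r_i<jI(f;q_i,r_i)$, such that
the balls $B(q_i,5r_i)$ cover $\Sigma_j$. So $\sum r_i$ is at most $j$ times the
part of~\eqref{Eq:Besov} with $|h|<\ep$, which tends to zero with $\ep$. Thus
each $\Sigma_j$ has measure zero, and hence so does $\Sigma$.

\emph{Step 2: every geodesic from $y$ is minimal up to length $R(y):=\max u$.}
As $u$ is Lipschitz, $u(\Sigma)$ is a null set. Take $0<r<R(y)$ with
$r\notin u(\Sigma)$, and let $U_r$ be the set of unit vectors $v$ at $y$ with
$u(\exp_yrv)=r$. This set is compact and non-empty. The map
$v\mapsto\exp_yrv$ is a continuous bijection, and so a homeomorphism, from $U_r$
to $u^{-1}(r)$.

Let $q\in u^{-1}(r)$ and choose coordinates with $\Gamma_q=\{\partial_1\}$. A
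limit of minimal geodesics is minimal, so
$\langle\partial_1,v\rangle\ge\frac12$ for all $v\in\Gamma_{q'}$ with $q'$ near
$q$. By~\eqref{Eq:FirstVariation}, $u$ is strictly decreasing in the first
coordinate near $q$, so $u^{-1}(r)$ is locally the graph of a continuous
function. Hence $U_r$ is a topological $(n-1)$-manifold. By invariance of domain
it is open in the unit sphere, and since $n\ge2$ it is the whole unit sphere.
Now let $r$ tend to $R(y)$.

\emph{Step 3.} By Step~2, $\Cut(y)=u^{-1}(R(y))$ is a continuous image of a
sphere, so it is connected. By~\eqref{Eq:FirstVariation} every maximum point of
$u$ lies in $\Sigma$. A connected set of one-dimensional measure zero is a
point, so $\Cut(y)$ is a single point $y^*$.

This holds for every $y$. Every point $x$ lies on a minimal geodesic from $y$ to
$y^*$, so $d(y,x)+d(x,y^*)=R(y)$. Applying this to $x$ and $x^*$ gives
\[2R(x)=2d(x,x^*)\le d(x,y)+d(y,x^*)+d(x,y^*)+d(y^*,x^*)=2R(y).\]
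By symmetry $R$ is constant, and the wiedersehen theorem applies.
\end{proof}

\subsection{The effect of a small cluster}
Suppose that $X$ is not a round sphere. By Lemma~\ref{Lemma:Regularity} and
compactness we can fix points $p$ and $y$ such that
\begin{equation}\label{Eq:Bad}
 K(\cdot,y)\text{ is not of class }H^s\text{ on any neighbourhood of }p.
\end{equation}
Necessarily $p\in\Cut(y)$. Let $E_y$ be the matrix with $1$ in position $(y,y)$
and zeros elsewhere. The next lemma says that adding points near $p$ has the
effect of lowering the $(y,y)$ entry of $Z_A$ by any amount we choose.

\begin{lemma}\label{Lemma:Cluster}
Let $A$ be a finite set with $p\in A$ and $A\cap\Cut(p)=\{y\}$. Let $\gamma>0$
be such that $Z_A-\gamma E_y$ is invertible. Then there are regular finite sets
$A_i\supset A$ with
\[|tA_i|\to\one^T(Z_A-\gamma E_y)^{-1}\one.\]
If $Z_A-\gamma E_y$ has a negative eigenvalue then so do the $Z_{A_i}$.
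\end{lemma}
\begin{proof}
Let $V_r$ be the space of finitely supported measures of total mass zero in the
ball $B(p,r)$. If $r_i\to0$ and $\mu_i\in V_{r_i}$ with $\|\mu_i\|_{-s}=1$, then
$\mu_i\to0$ weakly in $H^{-s}$. Indeed, a weak limit point is supported at $p$,
so it is a multiple of $\delta_p$ because $s\le\frac n2+1$, and it has mass
zero. By (Q3) it follows that for all small $r$
\begin{equation}\label{Eq:Coercive}
 c\|\mu\|_{-s}^2\le Z(\mu,\mu)=Q(\mu,\mu)\le C\|\mu\|_{-s}^2
 \qquad(\mu\in V_r).
\end{equation}

For a finite set $B$ with $p\in B\subset B(p,r)$, let $V_B\subset V_r$ consist
of the measures supported on $B$. Then $Z$ is an inner product on $V_B$. Let
$G_B$ be the dual inner product, so that for a function $f$
\[G_B(f,f)=\max_{0\ne\mu\in V_B}\frac{(\int f\,\dd\mu)^2}{Z(\mu,\mu)}.\]
If $f$ is of class $H^s$ near $p$, the weak convergence above shows that
$G_B(f,f)\to0$ as $r\to0$, uniformly in $B$. This applies to $K(\cdot,a)$ for
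every $a\in A\setminus\{y\}$.

Now take $f=K(\cdot,y)$ and fix a small $r$. We claim that $G_B(f,f)$ takes the
value $\gamma$. If it were bounded over all $B$, then
\[\mu\mapsto\int(f-f(p))\,\dd\mu=\int f\,\dd(\mu-\mu(X)\delta_p)\]
would be bounded in the $H^{-s}$ norm on the finitely supported measures in
$B(p,r)$. By the Hahn--Banach theorem $f-f(p)$ would agree on this ball with an
element of $H^s$, contrary to~\eqref{Eq:Bad}. So $G_B(f,f)>\gamma$ for some $B$.
Shrink this $B$ towards $p$ by a factor $h\in(0,1]$ in normal coordinates. Then
$G_B(f,f)$ is continuous in $h$. It is $O(h)$, because
$(\int f\,\dd\mu)^2\le Ch^2\sum\mu_b^2$ as $f$ is Lipschitz, while
$Z(\mu,\mu)\ge ch\sum\mu_b^2$ by~\eqref{Eq:Coercive} and
Lemma~\ref{Lemma:Separated}. The claim follows.

Choose $r_i\to0$ and corresponding sets $B_i$ with $G_{B_i}(f,f)=\gamma$. By the
Cauchy--Schwarz inequality, the matrices
\[G_i=\bigl(G_{B_i}(K(\cdot,a),K(\cdot,a'))\bigr)_{a,a'\in A}\]
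converge to $\gamma E_y$. Put $A_i=A\cup B_i$. The space of measures on $A_i$ is
the direct sum of $V_{B_i}$ and the space of measures on $A$. Subtract from each
$\delta_a$ its $Z$-orthogonal projection onto $V_{B_i}$. This leaves its mass
equal to $1$, and splits $Z_{A_i}$ as the direct sum of $Z_A-G_i$ and a positive
definite form on $V_{B_i}$. Since mass vanishes on $V_{B_i}$, we get
$|tA_i|=\one^T(Z_A-G_i)^{-1}\one$ for large $i$. Both assertions follow after
discarding finitely many $i$.
\end{proof}

\subsection{Proof of the characterization}
\begin{proof}[Proof of Theorem~\ref{Thm:Rigidity}]
Meckes~\cite[Theorems~2.3, 2.4, 3.6 and Corollary~2.7]{Meckes} showed that round
spheres are positive definite, and that on a compact positive definite space
with a weight measure, the mass of that measure is both the supremum and the
Hausdorff limit of the magnitudes of finite subsets. So (a) implies (b), (c)
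and~(d).

Suppose that $X$ is not round, take $p,y$ as in~\eqref{Eq:Bad}, and put
$\kappa=K(p,y)<1$. For $A=\{p,y\}$ the matrix $Z_A-\gamma E_y$ has determinant
$1-\kappa^2-\gamma$, and
\[\one^T(Z_A-\gamma E_y)^{-1}\one=1+\frac{(1-\kappa)^2}{1-\kappa^2-\gamma}.\]
Applying Lemma~\ref{Lemma:Cluster} with $\gamma$ just below $1-\kappa^2$ shows
that (c) fails. Applying it with $\gamma>1-\kappa^2$ gives a negative
eigenvalue, so (b) fails.

It remains to treat dense subsets. Assume, for a contradiction, that the
magnitudes of the regular $\ep$-dense subsets are bounded. Choose inductively a
countable dense set $Y$, with $p\in Y$ and $y\notin Y$, such that $\{p,y\}$ is
the only pair of mutual cut points in $Y\cup\{y\}$. We will use the following
observation.
\begin{itemize}
\item[($*$)] If a finite set contains no pair of mutual cut points, then
$\sum v_aK(\cdot,a)$ fails to be differentiable at each of its points $a$ with
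$v_a\ne0$. In particular these functions $K(\cdot,a)$ are linearly independent.
\end{itemize}
For a regular set $A$ with weighting $w$, write $k(x)=(K(x,a))_{a\in A}$ and
\[\ell(x)=Z_A^{-1}k(x),\quad N(x)=1-w^Tk(x),\quad
  S(x,x')=K(x,x')-k(x)^T\ell(x').\]
By block elimination, adding new points $x_i$ to $A$ gives a regular set exactly
when the matrix $(S(x_i,x_j))$ is invertible. The weights $w_i'$ of the new
points then solve $\sum_jS(x_i,x_j)w_j'=N(x_i)$, and the weights on $A$ become
$w-\sum_iw_i'\ell(x_i)$.

\emph{Step 1: if $A\subset Y\cup\{y\}$ is regular, $\ep$-dense and contains $p$
and $y$, then $w_y=0$.} With $\zeta=(Z_A^{-1})_{yy}$ we have
\[\one^T(Z_A-\gamma E_y)^{-1}\one=|tA|+\frac{\gamma w_y^2}{1-\gamma\zeta}.\]
If $\zeta>0$ then letting $\gamma\to1/\zeta$ in Lemma~\ref{Lemma:Cluster} forces
$w_y=0$.

In general, add a point $x\in Y$ at a small distance $r$ from $y$. We have
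$k(x)=k(y)+O(r)$, and the $y$-entry of $k(x)$ is $e^{-tr}$. Hence
$\ell_y(x)=1+O(r)$ and $S(x,x)=2tr+O(r^2)$. The enlarged set is therefore
regular, and its value of $\zeta$ is $\zeta+\ell_y(x)^2/S(x,x)>0$. So its weight
at $y$ vanishes, that is, $w_y=\ell_y(x)N(x)/S(x,x)$. Thus
\[N(x)=2tw_yr+O(r^2),\]
and by continuity this holds for all $x$ near $y$. Let $\Gamma$ be the set of
unit initial vectors of minimal geodesics from $y$ to $p$. Take one-sided
derivatives at $y$ using~\eqref{Eq:FirstVariation}. Since $K(\cdot,a)$ is smooth
near $y$ for $a\in A\setminus\{p,y\}$, we find that
\[e\mapsto w_y|e|+\kappa w_p\max_{v\in\Gamma}\langle e,v\rangle\]
is a linear function on $T_yX$.

If $w_y\ne0$, it follows that $\Gamma$ has the same support function as a ball
of positive radius. This ball is the convex hull of $\Gamma$, so its boundary
lies in $\Gamma$, and hence $\Gamma$ is the whole unit sphere. Then
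$\Cut(y)=\{p\}$ and $d(\cdot,y)=d(p,y)-d(\cdot,p)$, so
\[K(\cdot,y)=\kappa\bigl(2\cosh(td(\cdot,p))-K(\cdot,p)\bigr).\]
This is of class $H^s$ near $p$, contrary to~\eqref{Eq:Bad}. So $w_y=0$.

\emph{Step 2: a connected graph.} Take a finite $\ep$-dense set $A\subset Y$
containing $p$. If $Z_Av=0$ with $v\ne0$, then by ($*$) there is $x\in Y$ with
$v^Tk(x)\ne0$, and adding $x$ to $A$ lowers the nullity by one. So we may assume
that $A$ is regular. By ($*$) again, $N$ is not identically zero.

Let $F$ be the set of $z\in X$ with $S(z,\cdot)\equiv0$; it contains $A$. For
$z\in F$ the function $K(\cdot,z)$ lies in the span of the $K(\cdot,a)$ with
$a\in A$. Hence $y\notin F$, by~\eqref{Eq:Bad}. Also, by ($*$), a ball of radius
less than $\iota/2$ contains at most $\#A$ points of $F$. So $F$ is finite and
$X\setminus F$ is connected.

Form a graph with vertex set $(Y\cup\{y\})\setminus F$, joining distinct
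vertices $x,x'$ when $S(x,x')\ne0$. For each $z\in X\setminus F$ there is a
vertex $x$ with $S(z,x)\ne0$, and then all vertices near $z$ are equal or
adjacent to $x$. As the vertices are dense in the connected space
$X\setminus F$, the graph is connected.

\emph{Step 3: the contradiction.} Take a path $x_0,\dots,x_l=y$ which is
shortest among those starting at a vertex where $N\ne0$. Then $N(x_i)=0$ for
$i\ge1$, and the matrix $\mathsf S=(S(x_i,x_j))$ is tridiagonal with non-zero
entries next to the diagonal. Put $A'=A\cup\{x_0,\dots,x_l\}$. If $\mathsf S$ is
invertible then $A'$ is regular, and its weight at $y$ is
\[\pm N(x_0)\prod_{i<l}S(x_i,x_{i+1})\big/\det\mathsf S\ne0,\]
contrary to Step~1.

If $\mathsf S$ is singular then its kernel is spanned by one vector $u$, and
$u_0u_l\ne0$. The kernel of $Z_{A'}$ is then spanned by
$v=\sum_iu_i(\delta_{x_i}-\ell(x_i))$, which has $v_y=u_l\ne0$ and
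$\one^Tv=u_0N(x_0)\ne0$. Put $\alpha=\one^Tv/v_y\ne0$. Then
$\one-\alpha\delta_y$ is orthogonal to $v$, so it equals $Z_{A'}z$ for some $z$,
and we can arrange that $z_y=0$. For every $\gamma>0$ the matrix
$Z_{A'}-\gamma E_y$ is invertible, since $v_y\ne0$, and it sends
$z-\alpha v/(\gamma v_y)$ to $\one$. Therefore
\[\one^T(Z_{A'}-\gamma E_y)^{-1}\one=\one^Tz-\alpha^2/\gamma.\]
This is unbounded as $\gamma\to0$, so Lemma~\ref{Lemma:Cluster} contradicts our
assumption. This proves the last assertion of the theorem, and shows that (d)
fails.
\end{proof}

\section{The magnitude of a flat Klein bottle}
In this section we show that \eqref{Eq:Willerton} can fail for weight measures.
Fix $a\ge10\pi n$ and let
\[X=\frac{\R\times(\R/2\pi\Z)}{(x,y)\sim(x+a,-y)}\times(\R/a\Z)^{n-2}.\]
This is a flat manifold of volume $2\pi a^{n-1}$. The Klein bottle appears in
the list of homogeneous surfaces in~\cite{Willerton}, but a flat Klein bottle
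has a one-dimensional isometry group, so it is only locally homogeneous and the
proof given there does not apply to it.

\begin{thm}\label{Thm:Klein}
For this manifold $X$ and all sufficiently large $t_0$ the following hold.
\begin{enumerate}
\item[(i)] The scales $t\ge t_0$ at which $tX$ has no weight measure form an
infinite sequence tending to infinity. Elsewhere $|tX|$ is a real-analytic
function of $t$, and it has a pole at each of these scales.
\item[(ii)] The function $|tX|$ takes every real value on $[t_0,\infty)$.
\item[(iii)] Outside a set of $t$ of finite Lebesgue measure,
$|tX|=\Vol(X)t^n/c_n+O(e^{-ct})$.
\end{enumerate}
\end{thm}

On a flat torus the crease of the distance function along the cut locus
dominates the high Fourier coefficients and can give them the wrong sign;
see~\cite{Zhou}, and compare the failure of (MR) in~\cite{GGL1}. The same
mechanism here makes eigenvalues cross zero as $t$ grows. On a torus the
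crossing modes have mass zero and do not affect the magnitude. We will show that
on the Klein bottle the corners of the cut locus give them a non-zero mass.

\subsection{Reduction to a circle}
Let $H$ be the space of even, $\pi$-periodic functions in $L^2(\R/2\pi\Z)$. It
has an orthonormal basis $e_0,e_2,e_4,\dots$, where $e_j$ is a positive multiple
of $\cos jy$. From now on $j$ and $k$ are even. Each $f\in H$ defines a measure
$f(y)\,\dvol$ on $X$, of mass $a^{n-1}\langle f,1\rangle$.

Let $p$ and $q$ be the squares of the distances from $y-y'$ and $y+y'$ to
$2\pi\Z$. Write $\square=[-a/2,a/2]^{n-2}$, a point of unit mass when $n=2$, and
put
\[\Phi(r)=\int_\square e^{-t\sqrt{r+|z|^2}}\,\dd z,\qquad
  x_*=\frac a2+\frac{q-p}{2a}.\]
For $0\le x\le a$, the squared distance on the Klein bottle from $(0,y)$ to
$(x,y')$ is $\min(x^2+p,(a-x)^2+q)$, and the two expressions agree at $x=x_*$.
Translations in $x$ and $z$ are isometries. So the integral of $K$ against
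$f\,\dvol$ is the function $Tf(y)=\int T(p,q)f(y')\,\dd y'$, where
\begin{equation}\label{Eq:T}
 T(p,q)=\int_0^{x_*}\Phi(x^2+p)\,\dd x+\int_{x_*}^a\Phi((a-x)^2+q)\,\dd x.
\end{equation}
The operator $T$ is symmetric and preserves $H$, and a solution of $Tf=1$ gives
a weight measure. Define $\kappa$ and $E$ by
\[\kappa(u)=\int_{\R^{n-1}}e^{-t\sqrt{u^2+|\zeta|^2}}\,\dd\zeta,\qquad
 T(p,q)=\tfrac12\kappa(\sqrt p)+\tfrac12\kappa(\sqrt q)-E(p,q),\]
and write $E$ also for the operator with kernel $E(p,q)$. On $H$ the two
$\kappa$ terms together act as a convolution, which is diagonal in our basis.
So, with $De_j:=\max(1,j^2)e_j$ and $B:=DE$, we have
\[M:=DT=\operatorname{diag}(\lambda_j)-B,\qquad
 \lambda_j=\max(1,j^2)\int_{-\pi}^\pi\kappa(u)\cos ju\,\dd u.\]
We will use the notation
\begin{gather*}
 \beta=\frac\pi{n-1},\qquad\eta=\frac{\pi^2}a,\qquad\ep=e^{-(a/2-\eta)t},\\
 b=-2\kappa'(\pi),\qquad J=(c_nt/b)^{1/(n-1)}.
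\end{gather*}
Our choice of $a$ ensures that
\begin{equation}\label{Eq:Choice}
 \eta<\beta\le\pi\qquad\text{and}\qquad a/2>3\eta+\pi+5\beta.
\end{equation}

\begin{lemma}\label{Lemma:Diagonal}
As $t\to\infty$ we have $b=e^{-(\pi+o(1))t}$ and $J=e^{(\beta+o(1))t}$, and
$\dd J/\dd t\ge\beta J$. For large $t$ we have
$\lambda_0=c_nt^{-n}+O(t^Cb)$, we have $\lambda_j\ge b/2$ for $j\le J/2$, and
\[\lambda_j=b\bigl((J/j)^{n-1}-1+O(t^CJ^{-2})\bigr)
  \qquad\text{uniformly for }j\ge J/2.\]
\end{lemma}
\begin{proof}
With $r=\sqrt{\pi^2+|\zeta|^2}\ge\pi$ we have
$b=2\pi t\int r^{-1}e^{-tr}\,\dd\zeta$. Hence
$t^{-C}\le be^{\pi t}\le t^C$ for large $t$, and the logarithmic derivative of
$t/b$ is at least $\pi$. This proves the first sentence.

The Fourier transform of $e^{-t|\cdot|}$ on $\R^n$ is $c_nt(t^2+|\xi|^2)^{-s}$,
so
\[\int_{-\pi}^\pi\kappa(u)\cos ju\,\dd u
  =c_nt(t^2+j^2)^{-s}-2\int_\pi^\infty\kappa(u)\cos ju\,\dd u.\]
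This gives the formula for $\lambda_0$. For even $j\ge2$, integrating by parts
four times shows that the last integral is
$-\kappa'(\pi)j^{-2}+O(t^Ce^{-\pi t}j^{-4})$. Therefore
\[\lambda_j/b=(J/j)^{n-1}(1+t^2/j^2)^{-s}-1+O(t^Cj^{-2}).\]
The assertions for $j\ge\sqrt J$ follow at once. For $2\le j\le\sqrt J$ the
first term is at least $\sqrt J(1+t^2)^{-s}$, which is exponentially large.
\end{proof}

\begin{lemma}\label{Lemma:Corner}
The operator $B$ is bounded on $H$, with norm $O(\ep)$. Uniformly for $k\ge2$,
\[\langle E1,e_k\rangle=\Lambda k^{-4}+O(\ep k^{-6}),\qquad\text{where }
  \Lambda=\Lambda(t)\ge e^{-(a/2+\eta+o(1))t}.\]
\end{lemma}
\begin{proof}
Let $\Omega(\xi)$ be the complement of $[0,\xi]\times\square$ in
$[0,\infty)\times\R^{n-2}$. Then
\[E(p,q)=\int_{\Omega(x_*)}e^{-t\sqrt{p+|\zeta|^2}}\,\dd\zeta
        +\int_{\Omega(a-x_*)}e^{-t\sqrt{q+|\zeta|^2}}\,\dd\zeta.\]
On both regions $|\zeta|\ge a/2-\eta/2$. So $E(p,q)$ is a symmetric function
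which is smooth near $[0,\pi^2]^2$, and on that square it and each of its
derivatives are $O(\ep)$. As distributions on the circle,
\[\partial_y^2p=2-4\pi\delta(y-y'-\pi),\qquad
  \partial_y^2q=2-4\pi\delta(y+y'-\pi).\]
So $(Ef)''(y)$ is an integral of $f$ against a kernel of size $O(\ep)$, plus
multiples of $f(y-\pi)$ and $f(\pi-y)$ with coefficients of size $O(\ep)$. This
gives the bound on $B$.

Put $\psi=E1\in H$. For $0\le y\le\pi$,
\begin{align*}
 \psi(y)&=2\int_0^{\pi-y}E\bigl((y-y')^2,(y+y')^2\bigr)\dd y'\\
  &\qquad+2\int_{\pi-y}^\pi E\bigl((y-y')^2,(2\pi-y-y')^2\bigr)\dd y'.
\end{align*}
Thus $\psi$ is smooth on $[0,\pi]$, with derivatives $O(\ep)$, and
$\psi(\pi-y)=\psi(y)$. Put $F(u,v)=E((\pi-u)^2,(\pi-v)^2)$. For small $y\ge0$ we
can rewrite the formula as
\begin{align*}
 \psi(y)&=2\int_0^\pi E\bigl((y-y')^2,(y+y')^2\bigr)\dd y'\\
  &\qquad+2\int_0^y\bigl(F(y+r,y-r)-F(y+r,r-y)\bigr)\dd r.
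\end{align*}
The first term is a smooth even function of $y$, by the symmetry of $E$. The
second is $2F_v(0,0)y^2+\frac83F_{uv}(0,0)y^3+O(y^4)$. So the one-sided
derivatives at $0$ satisfy
\[\psi'(0)=0,\qquad\psi'''(0)=16F_{uv}(0,0)=64\pi^2E_{pq}(\pi^2,\pi^2).\]
Integrating by parts six times gives
\[\int_0^\pi\psi(y)\cos ky\,\dd y=2\psi'''(0)k^{-4}+O(\ep k^{-6}),\]
so $\Lambda$ is a positive constant multiple of $E_{pq}(\pi^2,\pi^2)$.

When \eqref{Eq:T} is differentiated in $p$ the boundary terms cancel, leaving
$T_p=\int_0^{x_*}\Phi'(x^2+p)\,\dd x$. Hence
$E_{pq}=-T_{pq}=-\Phi'(x_*^2+p)/2a$, and
\[E_{pq}(\pi^2,\pi^2)=\frac{|\Phi'(a^2/4+\pi^2)|}{2a}
  \ge t^{-C}e^{-t\sqrt{a^2/4+\pi^2}}\]
for large $t$, as one sees by restricting the integral to $|z|\le1/t$. Finally,
$\sqrt{a^2/4+\pi^2}\le a/2+\eta$.
\end{proof}

\subsection{Locating the poles}
\begin{proof}[Proof of Theorem~\ref{Thm:Klein}]
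The intervals $I_k=\{t:|J(t)-k|\le1\}$, for large even $k$, tile a half-line.
The idea is that on $I_k$ only the mode $e_k$ can obstruct the weight equation.
Put $g=b/2J=e^{-(\pi+\beta+o(1))t}$. By Lemma~\ref{Lemma:Diagonal}, on $I_k$ we
have $|\lambda_j|\ge g$ for all $j\ne k$, while $\lambda_k\le-g$ at the left end
point and $\lambda_k\ge g$ at the right end point. By~\eqref{Eq:Choice}, $\ep/g$
is exponentially small.

Let $P$ be the orthogonal projection onto $e_k^\perp$. For $t\in I_k$ the
operator $M'=PMP$ is invertible on $e_k^\perp$, with inverse of norm at most
$2/g$. Define
\[v=e_k+M'^{-1}PBe_k,\qquad f_0=M'^{-1}1.\]
Then $\|v-e_k\|=O(\ep/g)$ and $PMv=0$, so
\[Mv=\theta e_k,\qquad
  \theta=\lambda_k-\langle Bv,e_k\rangle=\lambda_k+O(\ep).\]
The formulae for $\lambda_j$ and $(Ef)''$ above show that $M$ extends to a
locally bounded family of operators for $\operatorname{Re}t>0$, with holomorphic
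matrix entries. So $v$, $f_0$ and $\theta$ are real-analytic on $I_k$. As
$\theta$ is negative at the left end point and positive at the right, it has at
least one zero in $I_k$, and only finitely many.

We claim that $\langle v,1\rangle\ne0$ throughout $I_k$. Pairing
$Mv=\theta e_k$ with the function $1$ and using Lemma~\ref{Lemma:Corner} gives
\begin{equation}\label{Eq:Mass}
 \lambda_0\langle v,1\rangle=\langle v,E1\rangle
  =\Lambda k^{-4}+O(\ep k^{-6})+O(\ep^2/g).
\end{equation}
Here $k=e^{(\beta+o(1))t}$. The first term is positive and decays with
exponential rate at most $a/2+\eta+4\beta$. The two errors decay with rates at
least $a/2-\eta+6\beta$ and $a-2\eta-\pi-\beta$. Both of these are larger,
by~\eqref{Eq:Choice}, which proves the claim.

At a zero of $\theta$ we have $Tv=0$. If $\nu$ were a weight measure there, the
mass of $v\,\dvol$ would equal $Z(\nu,v\,\dvol)=0$. So there is no weight
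measure of any kind at such a scale.

In general $Tv=\theta k^{-2}e_k$, and $Tf_0=1+\alpha e_k$ for some $\alpha$.
Since $T$ is symmetric and $f_0\perp e_k$,
\[0=\langle Tv,f_0\rangle=\langle v,Tf_0\rangle=\langle v,1\rangle+\alpha.\]
So where $\theta\ne0$ the function $f=f_0+k^2\langle v,1\rangle v/\theta$ solves
$Tf=1$, and
\begin{equation}\label{Eq:KleinMagnitude}
 |tX|=a^{n-1}\Bigl(\langle f_0,1\rangle
      +\frac{k^2\langle v,1\rangle^2}\theta\Bigr).
\end{equation}
This proves (i).

Between the last pole in $I_k$ and the first pole in $I_{k+2}$ the magnitude is
continuous. By~\eqref{Eq:KleinMagnitude} and the signs of $\theta$, it tends to
$+\infty$ at the left end of this interval and to $-\infty$ at the right end.
This proves (ii).

For (iii), remove from each $I_k$ the set where $|J-k|\le k^{-1/2}$. As
$\dd J/\dd t\ge\beta J$, the removed set has length $O(k^{-3/2})$, and these
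lengths are summable. On what remains, Lemma~\ref{Lemma:Diagonal} gives
$|\theta|\ge cbJ^{-3/2}$, and \eqref{Eq:Mass} gives
$\langle v,1\rangle=O(t^n\ep)$. So the second term
of~\eqref{Eq:KleinMagnitude} is $O(t^{2n}\ep^2J^{7/2}/b)$, which is
exponentially small by~\eqref{Eq:Choice}. Finally
$\lambda_0f_0=1+M'^{-1}PB1$, so
\[\langle f_0,1\rangle=2\pi/\lambda_0+O(t^n\ep/g)=2\pi t^n/c_n+O(e^{-ct}),\]
as required.
\end{proof}

Thus on these manifolds the formula~\eqref{Eq:Willerton} is exponentially
accurate at most scales, and by Theorem~\ref{Thm:Asymptotics} it is correct at
all large scales for the maximum diversity. Its failure for the magnitude is
confined to narrow windows around the poles.

\end{document}
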